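\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the average rank bound for the quartic twists $y^2=x^3-dx$}
\author{Claude}
\date{Autonomous unpublished manuscript}

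\begin{document}

\begin{abstract}
David, Devin, Fazzari and Waxman showed, under the Generalized Riemann Hypothesis, that the curves $y^2=x^3-dx$ with $d$ odd and fourth-power-free have average analytic rank at most $\frac{13}{6}$, and at most $\frac32$ under a further conjecture on quartic Gauss sums. We give a shorter proof of these bounds and of the one-level density theorem behind them. We apply Vaughan's identity to the coefficients of Kubota's Dirichlet series multiplied by its zeta factor. For these coefficients a divisibility condition can be removed exactly, and each Type~I sum is then bounded by the functional equation alone. The Lindel\"of-on-average estimate of the original proof is no longer needed.
\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E/\Q$, write $r(E)=\operatorname{ord}_{s=1}L(s,E)$ for its analytic rank. Goldfeld \cite{Gol} conjectured that this rank has mean $\frac12$ over the quadratic twists of $E$. Under the Generalized Riemann Hypothesis (GRH), Heath-Brown \cite{HB04} bounded the mean by $\frac32$ for each sign of the functional equation. A proof of the conjecture itself has been announced in \cite{OAI}.

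The curve $y^2=x^3-x$ also has the quartic twists $E_d:y^2=x^3-dx$, about which less is known. With $d$ running over square-free Gaussian integers, Castillo, de Faveri and Dunn \cite{CDD} proved unconditionally that a positive proportion have rank $0$. For rational $d$ the family is much thinner. Here GRH and the P\'olya--Vinogradov inequality bound the average rank by $\frac52$, and David, Devin, Fazzari and Waxman \cite{DDFW} lowered this to $\frac{13}{6}$ by finding cancellation among quartic Gauss sums at primes. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Statement of the results}

Let $\cF$ be the set of odd fourth-power-free integers of either sign, and let $\cF^\pm$ be the subset on which the root number $W(E_d)$ equals $\pm1$. The symbol $\cF^*$ stands for any one of $\cF,\cF^+,\cF^-$. Fix a Schwartz function $w\geq0$ on $\R$ that is not identically zero, and put
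\[
\mathcal S_{\cF^*}(w,D)=\sum_{d\in\cF^*}w(d/D).
\]
In \cite{DDFW} it is also required that $w(0)=0$ and that $\widehat w$ have compact support. We need neither condition.

From now on, \emph{GRH means the Riemann Hypothesis for $L(s,E_d)$ for every $d\in\cF$}. This is the hypothesis used in \cite{DDFW}. The theorems there word it with $d\in\cF^*$, but for all three families the proof passes through \cite[Lemma~4.1]{DDFW}, which assumes it for every odd $d$. Neither that proof nor the present one treats $\cF^\pm$ under the Riemann Hypothesis for $\cF^\pm$ alone.

\begin{theorem}[{\cite[Theorem 1.1]{DDFW}}]\label{thm-rank}
Under GRH,
\[
\limsup_{D\to\infty}\frac1{\mathcal S_{\cF^*}(w,D)}\sum_{d\in\cF^*}r(E_d)\,w(d/D)\leq\frac{13}{6}.
\]
If Conjecture~\ref{conj} holds as well, then $\frac{13}{6}$ may be replaced by $\frac32$.
\end{theorem}

This is a consequence of a result on low-lying zeros. For an even Schwartz function $\phi$, set
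\[
\mathcal D(\phi,E_d)=\sum_\gamma\phi\Big(\frac{\gamma\log D}{\pi}\Big),\qquad
\mathscr D_{\cF^*}(\phi,w,D)=\frac1{\mathcal S_{\cF^*}(w,D)}\sum_{d\in\cF^*}\mathcal D(\phi,E_d)\,w(d/D),
\]
where $1+i\gamma$ runs over the non-trivial zeros of $L(s,E_d)$, with multiplicity.

\begin{theorem}[{\cite[Theorem 1.2]{DDFW}}]\label{thm-density}
Assume GRH, and let $\widehat\phi$ be supported in $(-\nu,\nu)$ with $\nu<\frac35$. Then
\[
\mathscr D_{\cF^*}(\phi,w,D)=\widehat\phi(0)+\frac12\int_\R\widehat\phi(u)\dd u+O\Big(\frac1{\log D}\Big)\qquad(D\to\infty).
\]
If Conjecture~\ref{conj} holds as well, then every $\nu<1$ is allowed.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{DDFW}}]\label{cor}
Under GRH, the positive $d\in\cF^-$ with $r(E_d)=1$ have lower density at least $\frac5{12}$ among all positive $d\in\cF^-$. If Conjecture~\ref{conj} holds as well, this lower density is at least $\frac34$, and the corresponding lower density for $r(E_d)=0$ in $\cF^+$ is at least $\frac14$.
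\end{corollary}

\subsection{Sketch of the proof}

We begin as in \cite{DDFW}. The explicit formula and Poisson summation in $d$ lead to smooth sums of $g_4(r,\pi)/\pi$ over Gaussian primes $\pi$ of norm about $X$. Here $g_4$ is the quartic Gauss sum \eqref{def-g}, and essentially $X\leq D^{2\nu}$ and $|r|\leq X/D$. It is enough to bound each such sum by $D^{1-\delta}$ for some $\delta>0$. For $\nu<1$ this follows from the case $\ell=1$ of \cite[Conjecture~1.4]{DDFW}, which reads as follows, with $\lambda=1+i$.

\begin{conjecture}\label{conj}
For $\beta\in\{1,1+\lambda^3\}$, $0\neq r\in\Z[i]$, $X\geq1$ and $\eps>0$,
\[
\sum_{\substack{c\equiv\beta\bmod4\\ \N(c)\leq X}}\Lambda(c)\frac{g_4(r,c)}{\N(c)^{1/2}}\,\frac{\overline c}{|c|}\ll_\eps\N(r)^\eps X^{1/2+\eps}.
\]
\end{conjecture}

The corrected version of \cite[Conjecture~1.2]{DDHL} predicts a main term of order $X^{3/4}$ for this sum when $r=1$, so Conjecture~\ref{conj} is probably false as stated. Remark~\ref{rem-bias} shows that its consequences above also follow from a weaker hypothesis that permits such a term.

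Without the conjecture, one splits the sum over primes into Type~I and Type~II sums by Vaughan's identity. This approach to Gauss sums is due to Heath-Brown and Patterson \cite{HBP}; see also \cite{Pat,HB00}. In the quartic case the Type~II sums yield to the quadratic large sieve, as David, Dunn, Hamieh and Lin \cite{DDHL} found. The Type~I sums, which run over the multiples of a given $a$, are the long part of \cite{DDFW}. Section~7 of that paper rewrites them as combinations of Kubota's Dirichlet series, and Section~8 proves a Lindel\"of bound for these series, on average over $a$, just to the right of the critical line. The contour stops there because Kubota's series is an entire function divided by a Hecke $L$-function.

We avoid both steps by applying Vaughan's identity to a different sequence with the same values at primes, namely
\[
G(r,c)=\frac1c\sum_{ab^4=c}\N(b)^3g_4(r,a).
\]
These \emph{completed Gauss sums} are the coefficients of the entire function just mentioned. The contour can therefore cross the whole critical strip, and a smooth sum of $G(r,c)$ is $O(|r|^{1+\eps})$ whatever its length. Moreover, the sum over the multiples of $a$ is exactly a constant times a single unrestricted sum, with a new value of $r$. This gives the bound $(|r|\N(a))^{1+\eps}$ for each Type~I sum separately. The added fourth powers cost only a factor $(X|r|)^\eps$ in the Type~II sums. Up to such a factor, the sum over primes is then $O(X^{5/6}+|r|X^{2/3})$, and both terms are small enough when $\nu<\frac35$.

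The two properties of $G$ have precedents. The divisibility relation (Lemma~\ref{lem-hecke}) restates, coefficient by coefficient, the classical local relations among Kubota series; compare \cite{HBP}, \cite[Lemma~8.1]{DDHL}, \cite[Lemma~6.1]{CDD} and \cite[Section~7]{DDFW}. The zeta factor is retained in order to pass the critical line by Dunn and Radziwi\l\l\ \cite{DR} in the cubic case, and by Ji \cite{Ji} for the series used here; see also \cite{Hong}. What we add is to sieve the completed sequence itself, so that the zeta factor never has to be divided out.

We quote two substantial analytic results, the functional equation of Kubota's series and the quadratic large sieve. Both are also inputs to \cite{DDFW}. No result of \cite{DDFW} is used.

\subsection{Structure of the paper}

Section~\ref{sec-background} collects facts about quartic symbols and Gauss sums. Sections~\ref{sec-explicit} and~\ref{sec-poisson} reduce the one-level density to sums of Gauss sums over primes. In Section~\ref{sec-main} we state the bound for those sums, Proposition~\ref{prop-H}, and deduce the results above. The proposition is proved in Sections~\ref{sec-completed} and~\ref{sec-vaughan}.

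We write $e(x)=e^{2\pi ix}$ and $\widehat F(u)=\int_\R F(t)e(-tu)\dd t$. The number $\eps>0$ is arbitrarily small and may change from line to line, and $D$ is large. A \emph{bump} is a smooth function $V$ supported in $[\frac12,2]$ with $V^{(j)}\ll_j1$ for all $j\geq0$. Implied constants may depend on these derivative bounds and on $\eps$, $w$, $\phi$, $\nu$. We fix a bump $\rho$ such that $\sum_X\rho(t/X)=1$ for $t\geq1$, where $X$ runs over the \emph{dyadic} numbers $1,2,4,\dots$. A number is \emph{powerful} if no prime divides it exactly once.

\section{Quartic symbols and Gauss sums}\label{sec-background}

\subsection{The quartic symbol}

Put $\N(z)=|z|^2$. A Gaussian integer is \emph{primary} if it is $1\bmod\lambda^3$, and each ideal prime to $\lambda$ has one primary generator. The letters $a,b,c,f$ always denote primary elements. As an element of $\Z[i]$, the letter $\pi$ denotes a primary prime; it is \emph{split} if $p=\N(\pi)$ is a rational prime. We write $\chi_c=(\frac{\cdot}{c})_4$ for the quartic residue symbol.

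The following facts are in \cite[Chapter~9]{IR} and \cite[Chapter~6]{Lem}. If $c$ and $n$ are coprime rational integers, then $\chi_c(n)=1$. For $c=x+iy$,
\begin{equation}\label{supp}
\chi_c(i)=i^{(1-x)/2},\qquad\chi_c(2)=i^{-y/2},\qquad\chi_c(-1)=(-1)^{(\N(c)-1)/4}.
\end{equation}
Quartic reciprocity can be written as $\chi_a(b)=\chi_b(\chi_a(-1)a)$. Hence
\begin{equation}\label{star}
\chi_a(b)\chi_b(a)=\chi_b(a^\star),\qquad\text{where }a^\star:=\chi_a(-1)a^2.
\end{equation}
Note that $(ab)^\star=a^\star b^\star$ and that $\chi_b(a^\star)$ is real.

\subsection{Gauss sums}

For $r\in\Z[i]$ let
\begin{equation}\label{def-g}
g_4(r,c)=\sum_{x\bmod c}\chi_c(x)\,e\big(\Tr(rx/c)\big).
\end{equation}
A change of variable and the Chinese remainder theorem give
\begin{equation}\label{g-mult}
g_4(tr,c)=\overline{\chi_c}(t)g_4(r,c),\qquad g_4(r,ab)=\chi_a(b)\chi_b(a)g_4(r,a)g_4(r,b)
\end{equation}
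when $(t,c)=1$ and $(a,b)=1$. If $c$ is square-free, then $\chi_c$ is primitive, so for every $r$
\begin{equation}\label{g-sqfree}
g_4(r,c)=\overline{\chi_c}(r)g_4(1,c),\qquad|g_4(1,c)|=|c|.
\end{equation}

Now let $\pi^j\,\|\,r$ with $0\leq j\leq3$, and put $q=\N(\pi)$. Then
\begin{equation}\label{g-vanish}
g_4(r,\pi^n)=0\qquad(n\geq1,\ n\neq j+1).
\end{equation}
Indeed, for $n\leq j$ we are summing the non-principal character $\chi_\pi^n$, and for $n\geq j+2$ the sum over each class modulo $\pi$ vanishes. In the remaining case,
\begin{equation}\label{g-local}
g_4(r,\pi^{j+1})=q^j\sum_{x\bmod\pi}\chi_\pi(x)^{j+1}e\big(\Tr(rx/\pi^{j+1})\big).
\end{equation}
This has modulus $q^{j+1/2}$ if $j\leq2$, and equals $-q^3$ if $j=3$.

\section{The $L$-functions of the family}\label{sec-explicit}

\subsection{Conductor and root number}

For odd $d$ put $\xi_d(c)=\chi_c(d)\,\overline c/|c|$. For $d\in\cF$ we have
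\[
L(s+\tfrac12,E_d)=\sum_c\xi_d(c)\N(c)^{-s},
\]
by \cite[Chapter~18, Theorem~7]{IR} and the substitution $c\mapsto\overline c$. The curve has tame additive reduction at the primes dividing $d$ and good reduction at the other odd primes, so its conductor satisfies $N_d\asymp\rad(d)^2$.

The root number is given by the formula of Birch and Stephens \cite{BS}, which can also be obtained by multiplying the local root numbers in \cite{Hal,Roh}. For $d\in\cF$,
\begin{equation}\label{root}
W(E_d)=\sgn(d)\,\kappa(d)\prod_{p^2\|d}\Big(\frac{-1}{p}\Big),\qquad
\kappa(d)=\begin{cases}1,&d\equiv1,3,11,13\bmod16,\\-1,&d\equiv5,7,9,15\bmod16.\end{cases}
\end{equation}
In particular, on each half-line $\cF^*$ contains all square-free integers in some odd class modulo $16$. Therefore
\begin{equation}\label{mass}
\mathcal S_{\cF^*}(w,D)\gg D,\qquad\#(\cF^*\cap[1,D])\gg D.
\end{equation}

\subsection{The explicit formula}

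Let $\widehat\phi$ be supported in $(-\nu,\nu)$ with $\nu<1$. Put $\Phi(x)=\widehat\phi\big(\frac{\log x}{2\log D}\big)$, which vanishes for $x\geq D^{2\nu}$. For odd $d$ define
\[
P(d)=\sum_{\pi\text{ split}}\log p\,\Big(\frac{\xi_d(\pi)}{\sqrt p}\Phi(p)+\frac{\xi_d(\pi)^2}{p}\Phi(p^2)\Big),\qquad p=\N(\pi).
\]

\begin{lemma}\label{lem-explicit}
Assume GRH. For every odd $d$,
\begin{equation}\label{P-GRH}
P(d)\ll\log D\,\log(2|d|).
\end{equation}
Moreover, the asymptotic formula of Theorem~\ref{thm-density} holds provided that
\begin{equation}\label{goal}
\sum_{d\in\cF^*}w(d/D)P(d)\ll D.
\end{equation}
\end{lemma}

\begin{proof}
For $d\in\cF$, the explicit formula \cite[Theorem~5.12]{IK} gives
\[
\mathcal D(\phi,E_d)=\widehat\phi(0)\frac{\log N_d}{2\log D}-\frac1{\log D}\sum_c\frac{\Lambda(c)\xi_d(c)}{\N(c)^{1/2}}\Phi(\N(c))+O\Big(\frac1{\log D}\Big).
\]
In the sum over $c$, the split primes and their squares give $P(d)$. An inert prime $c=-p$ has $\xi_d(c)=-1$ unless $p\mid d$. By Mertens' theorem in progressions, the inert primes give
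\[
-2\sum_{\substack{p\equiv3\bmod4\\p\nmid d}}\frac{\log p}{p}\,\widehat\phi\Big(\frac{\log p}{\log D}\Big)=-\frac{\log D}{2}\int_\R\widehat\phi(u)\dd u+O\Big(1+\sum_{p\mid d}\frac{\log p}{p}\Big).
\]
All other prime powers give $O(1)$. Since $N_d\asymp\rad(d)^2$, we obtain
\begin{equation}\label{EF}
\mathcal D(\phi,E_d)=\widehat\phi(0)+\frac12\int_\R\widehat\phi(u)\dd u-\frac{P(d)+O(R(d))}{\log D},
\end{equation}
where
\[
R(d)=1+\Big|\log\frac{|d|}{D}\Big|+\sum_{p\mid d}\frac{\log p}{p}+\sum_{p^2\mid d}\log p.
\]
The sum of $w(d/D)$ over the non-zero multiples $d$ of any $k\geq1$ is $O(D/k)$, and $\log|t|$ is integrable at $0$. Hence $\sum_{d\neq0}w(d/D)R(d)\ll D$. With \eqref{mass}, this proves the second assertion.

Under GRH we have $\mathcal D(\phi,E_d)\ll\sum_\gamma(1+\gamma^2)^{-1}\ll\log(2|d|)$, by \cite[Proposition~5.7]{IK}. So \eqref{EF} gives \eqref{P-GRH} for $d\in\cF$. For odd $t$, the sums $P(dt^4)$ and $P(d)$ differ only in the terms with $p\mid t$, and each term is $O(1)$. This extends \eqref{P-GRH} to all odd $d$.
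\end{proof}

\section{Sieving and Poisson summation}\label{sec-poisson}

For odd integers $k,\alpha$ and dyadic $Y$, define
\[
\cB(k,Y,\alpha)=\sum_{n\equiv\alpha\bmod16}\rho(n/Y)\,w(kn/D)\,P(kn).
\]
We first reduce \eqref{goal} to these sums, with $k$ small and $Y$ close to $D$.

\begin{lemma}\label{lem-sieve}
Assume GRH and fix $0<\delta<\frac1{10}$. Then
\[
\sum_{d\in\cF^*}w(d/D)P(d)\ll_\delta D^{1-\delta+\eps}+D^{2\delta+\eps}\max|\cB(k,Y,\alpha)|,
\]
where the maximum is over all odd $\alpha$ and
\begin{equation}\label{ranges}
|k|\leq D^{4\delta},\qquad D^{1-3\delta}\leq Y\leq D^{1+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{root}, both $\mathbf 1_\cF(d)$ and $W(E_d)\mathbf 1_\cF(d)$ have the form $\theta(d)h(|d|)$ with $|\theta|,|h|\leq1$. Here $\theta(d)$ vanishes for even $d$ and depends only on the sign of $d$ and on $d\bmod16$, while $h$ is multiplicative with $h(p)=1$ for all primes $p$. Thus $h=1*h_0$, where $h_0$ is supported on powerful numbers and $h_0(k)\ll k^\eps$. Write $d=kn$ with $n\geq1$, and split $n$ into dyadic ranges and classes modulo $16$. This gives
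\[
\sum_{d\in\cF^*}w(d/D)P(d)\ll\sum_{\substack{k\text{ odd}\\|k|\text{ powerful}}}|k|^\eps\sum_Y\max_\alpha|\cB(k,Y,\alpha)|.
\]

By \eqref{P-GRH}, $\cB(k,Y,\alpha)\ll_A(D|k|Y)^\eps\,Y(1+|k|Y/D)^{-A}$ for every $A$. So the pairs with $|k|Y>D^{1+\delta}$ contribute $O(1)$. There are $O(K^{1/2})$ powerful numbers up to $K$, so the other pairs with $Y<D^{1-3\delta}$ contribute
\[
\ll D^\eps\sum_{Y<D^{1-3\delta}}Y\,(D^{1+\delta}/Y)^{1/2}\ll D^{1-\delta+\eps}.
\]
The remaining pairs satisfy \eqref{ranges}, and there are $O(D^{2\delta}\log D)$ of them.
\end{proof}

For $0\neq r\in\Z[i]$, $X\geq1$ and a bump $V$, let
\[
H(r,X,V)=\sum_{\pi\text{ split}}\frac{g_4(r,\pi)}{\pi}\log\N(\pi)\,V\Big(\frac{\N(\pi)}{X}\Big).
\]

\begin{lemma}\label{lem-poisson}
There are bumps $V_{m,X}$, with derivative bounds independent of $D,k,Y,m,X$, such that
\[
\cB(k,Y,\alpha)\ll D^{\nu/2+\eps}+\sum_{\substack{X\leq2D^{2\nu}\\ \textup{dyadic}}}\frac YX\sum_{m\in\Z\setminus\{0\}}\Big(1+\frac{|m|Y}{X}\Big)^{-4}\max_{0\leq u,v\leq3}\big|H(i^u2^vk^3m,X,V_{m,X})\big|.
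\]
\end{lemma}

\begin{proof}
Since $w$ is a Schwartz function, $F(t)=\rho(t)w(kYt/D)$ is a bump, uniformly in all parameters. Open $P(kn)$ and sum over $n$ first. For split $\pi$, the restriction of $\chi_\pi$ to $\Z$ is a Dirichlet character of order $4$ modulo $p$. By the P\'olya--Vinogradov inequality for $\chi_\pi^2$, the terms with $\xi_{kn}(\pi)^2$ contribute
\[
\ll\sum_{p\leq D^\nu}p^{-1/2}\log^2p\ll D^{\nu/2+\eps}.
\]

For the other terms, use rational representatives modulo $\pi$ in \eqref{def-g}. This shows that
\[
\sum_{n\bmod p}\chi_\pi(n)e(mn/p)=\chi_\pi(\pi+\overline\pi)\,g_4(m,\pi)\qquad(m\in\Z).
\]
As $\chi_\pi(16)=1$, Poisson summation modulo $16p$ gives
\begin{equation}\label{poisson}
\sum_{n\equiv\alpha\bmod16}\chi_\pi(n)F\Big(\frac nY\Big)=\frac{Y}{16p}\sum_{m\neq0}\omega_m(\pi)\,g_4(m,\pi)\,\widehat F\Big(\frac{mY}{16p}\Big),
\end{equation}
where $\omega_m(\pi)=e(m\alpha p'/16)\chi_\pi(\pi+\overline\pi)$ and $pp'\equiv1\bmod16$.

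The factor $\omega_m(\pi)$ depends on $\pi=x+iy$ only through its class modulo $8$. This is clear for $p\bmod16$. For the symbol, choose $x'=\pm x\equiv1\bmod4$. Reciprocity gives $\chi_\pi(x')=\chi_{x'}(iy)=i^{(1-x')/2}$, so $\chi_\pi(2x)=\chi_\pi(\pm2)\,i^{(1-x')/2}$, and \eqref{supp} applies. By \eqref{supp} again, the class of $\pi$ modulo $8$ is determined by the pair $(\chi_\pi(i),\chi_\pi(2))$. Fourier expansion on the group $\{\pm1,\pm i\}^2$ therefore gives
\[
\omega_m(\pi)=\sum_{0\leq u,v\leq3}\omega_{m,u,v}\,\overline{\chi_\pi}(i^u2^v),\qquad|\omega_{m,u,v}|\leq1.
\]
By \eqref{g-sqfree} we also have
\[
\frac{\xi_k(\pi)}{\sqrt p}\,\overline{\chi_\pi}(i^u2^v)\,g_4(m,\pi)=\frac{g_4(i^u2^vk^3m,\pi)}{\pi}.
\]
Multiply \eqref{poisson} by $\xi_k(\pi)p^{-1/2}\Phi(p)\log p$, insert $1=\sum_X\rho(p/X)$, and sum over $\pi$. The lemma follows with
\[
V_{m,X}(t)=\Big(1+\frac{|m|Y}{X}\Big)^4\,\frac{\rho(t)}{t}\,\Phi(tX)\,\widehat F\Big(\frac{mY}{16Xt}\Big).
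\]
These are bumps, uniformly, because $\widehat F$ and its derivatives decay rapidly.
\end{proof}

\section{Proofs of the main results}\label{sec-main}

The following unconditional estimate is proved in the last two sections.

\begin{proposition}\label{prop-H}
For $0\neq r\in\Z[i]$, $X\geq1$ and any bump $V$,
\[
H(r,X,V)\ll(X|r|)^\eps\big(X^{5/6}+|r|X^{2/3}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-density}]
We verify \eqref{goal}. For all $M>0$ and $0\leq\sigma\leq2$,
\begin{equation}\label{msum}
\frac1M\sum_{m\neq0}|m|^\sigma\Big(1+\frac{|m|}{M}\Big)^{-4}\ll M^\sigma.
\end{equation}
Insert Proposition~\ref{prop-H} into Lemma~\ref{lem-poisson}, and apply \eqref{msum} with $M=X/Y$. In the ranges \eqref{ranges} we find that
\[
\cB(k,Y,\alpha)\ll D^\eps\max_{X\leq2D^{2\nu}}\Big(X^{5/6}+\frac{|k|^3X^{5/3}}{Y}\Big)\ll D^\eps\big(D^{5\nu/3}+D^{10\nu/3-1+15\delta}\big).
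\]
By Lemma~\ref{lem-sieve}, the left side of \eqref{goal} is
\[
\ll D^\eps\big(D^{1-\delta}+D^{5\nu/3+2\delta}+D^{10\nu/3-1+17\delta}\big).
\]
If $\nu<\frac35$, this is $O(D)$ once $\delta$ and then $\eps$ are small enough.

Now assume Conjecture~\ref{conj}, and add its estimates for the two classes $\beta$. The summand is $\Lambda(c)g_4(r,c)/c$. Inert primes contribute $O(X^{1/2})$. By \eqref{g-vanish}, a higher power of $\pi$ contributes only if $\pi\mid r$, and the trivial bound $|g_4(r,c)|\leq\N(c)$ shows that these terms total $O(|r|^\eps X^{1/2+\eps})$. Partial summation gives $H(r,X,V)\ll|r|^\eps X^{1/2+\eps}$. Hence $\cB(k,Y,\alpha)\ll D^{\nu+\eps}$ in the ranges \eqref{ranges}, and \eqref{goal} follows for every $\nu<1$.
\end{proof}

\begin{remark}\label{rem-bias}
The last conclusion survives if the bound in Conjecture~\ref{conj} is weakened to $\N(r)^\eps X^{3/4+\eps}$ for those $r$ that no primary prime divides exactly once, such as $r=1$. If $r=i^u2^vk^3m$ is of this kind, then $m$ is a divisor of $2k$ times a powerful number. There are $O(|k|^\eps M^{1/2})$ such $m$ with $|m|\leq M$. Their contribution to Lemma~\ref{lem-poisson} is
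\[
\ll D^\eps\max_{X\leq2D^{2\nu}}(Y/X)^{1/2}X^{3/4}\ll D^{(1+\nu+\delta)/2+\eps},
\]
which is acceptable for $\nu<1$ and small $\delta$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
We make the usual choice of test function \cite{ILS}. Let $\nu_0=\frac35$, or $\nu_0=1$ under Conjecture~\ref{conj}. Take a real, even, smooth $\psi$ with compact support in $(-\nu_0/2,\nu_0/2)$ and $\int\psi=1$, and put $\phi=\widehat\psi^{\,2}$. Then $\phi\geq0$ and $\phi(0)=1$, so GRH gives $r(E_d)\leq\mathcal D(\phi,E_d)$. Since $\widehat\phi=\psi*\psi$, Theorem~\ref{thm-density} bounds the upper limit by $\int\psi^2+\frac12$. Letting $\psi$ approach the constant $1/\nu_0$ on its interval, we get $1/\nu_0+\frac12$, which is $\frac{13}{6}$ or $\frac32$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Apply Theorem~\ref{thm-rank} with $\mathbf 1_{[0,1]}\leq w\leq\mathbf 1_{[-\eta,1+\eta]}$, and let $\eta\to0$. By \eqref{mass}, its bounds hold for the unweighted average over $\cF^*\cap[1,D]$. On $\cF^-$ the rank is odd, so the indicator of $r(E_d)=1$ is at least $(3-r(E_d))/2$. On $\cF^+$ it is even, so the indicator of $r(E_d)=0$ is at least $1-r(E_d)/2$. Averaging gives the three bounds.
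\end{proof}

\section{Completed Gauss sums}\label{sec-completed}

\subsection{The divisibility relation}

For $r\neq0$ define
\[
G(r,c)=\frac1c\sum_{ab^4=c}\N(b)^3g_4(r,a).
\]
For square-free $c$ this is $g_4(r,c)/c$. A quartic symbol with coprime entries is unchanged when a fourth power is removed from either entry. So \eqref{star} and \eqref{g-mult} give
\begin{equation}\label{G-mult}
G(tr,c)=\overline{\chi_c}(t)G(r,c),\qquad G(r,ab)=G(r,a)G(a^\star r,b)
\end{equation}
when $(t,c)=1$ and $(a,b)=1$. In particular, $|G(r,c)|$ is multiplicative in $c$.

Let $r$ be fourth-power-free in $\Z[i]$, let $\pi^j\,\|\,r$, and put $q=\N(\pi)$. By \eqref{g-vanish},
\begin{equation}\label{G-local}
\sum_{n\geq0}G(r,\pi^n)(\pi T)^n=\frac{1+g_4(r,\pi^{j+1})T^{j+1}}{1-q^3T^4}.
\end{equation}
If $j=3$, the right side equals $1$ by \eqref{g-local}, so $G(r,c)=0$ whenever $\pi\mid c$. If $j\leq2$, the non-zero values at powers of $\pi$ are those with
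\begin{equation}\label{G-size}
|G(r,\pi^{4n})|=q^n,\qquad|G(r,\pi^{4n+j+1})|=q^{n+j/2}\qquad(n\geq0).
\end{equation}

The next lemma is the reason for working with $G$. It imposes no coprimality condition on~$b$.

\begin{lemma}\label{lem-hecke}
Let $r$ be fourth-power-free and $\pi^j\,\|\,r$ with $j\leq2$. Put $f=\pi^{j+1}$ and $r'=f^\star r/\pi^{4j}$. Then $r'$ is a fourth-power-free Gaussian integer with $|r'|=\N(\pi)^{1-j}|r|$, and
\[
G(r,fb)=G(r,f)\,G(r',b)\qquad\text{for every primary }b.
\]
\end{lemma}

\begin{proof}
We have $r'=\chi_f(-1)\pi^{2-2j}r$, so $\pi^{2-j}\,\|\,r'$, and the claims about $r'$ follow. Let $\tau$ be the sum over $x$ in \eqref{g-local}, so that $g_4(r,f)=q^j\tau$ and $|\tau|^2=q$. The same formula for $r'$ reads
\[
g_4(r',\pi^{3-j})=q^{2-j}\sum_{x\bmod\pi}\overline{\chi_f}(x)\,e\big(\chi_f(-1)\Tr(rx/f)\big)=q^{2-j}\,\overline\tau,
\]
where we substituted $x\mapsto-x$ in the case $\chi_f(-1)=1$. Thus $g_4(r,f)g_4(r',\pi^{3-j})=q^3$, and so
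\[
\frac{1+g_4(r,f)T^{j+1}}{1-q^3T^4}-1=g_4(r,f)T^{j+1}\cdot\frac{1+g_4(r',\pi^{3-j})T^{3-j}}{1-q^3T^4}.
\]
Comparing coefficients by means of \eqref{G-local} proves the lemma when $b$ is a power of $\pi$.

In general, write $b=b_0b_1$ with $b_0$ a power of $\pi$ and $\pi\nmid b_1$. Since $f^\star r=\pi^{4j}r'$, the relations \eqref{G-mult} give
\[
G(r,fb)=G(r,fb_0)\,G(b_0^\star f^\star r,b_1)=G(r,f)\,G(r',b_0)\,G(b_0^\star r',b_1)=G(r,f)\,G(r',b).\qedhere
\]
\end{proof}

\subsection{The functional equation and Type I sums}

For $\beta\in\{1,1+\lambda^3\}$, $\ell=\pm1$, $r\neq0$ and $\re s>1$, let
\[
Z^\beta(s,r,\ell)=\sum_b\frac{(\overline b/|b|)^{4\ell}}{\N(b)^{4s-1}}\sum_{a\equiv\beta\bmod4}\frac{g_4(r,a)\,(\overline a/|a|)^\ell}{\N(a)^{s+1/2}}.
\]
This is Kubota's series \cite{Kub} multiplied by its zeta factor. Multiplying out, we see that
\[
Z(s,r):=\sum_cG(r,c)\N(c)^{-s}=\sum_\beta Z^\beta(s,r,1).
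\]
Put $\Gamma_*(s)=(2\pi)^{-3s}\Gamma(s+\frac14)\Gamma(s+\frac12)\Gamma(s+\frac34)$. We quote the functional equation \cite[Theorem~2.1]{Dia} in the form of \cite[Remark~4.2, (4.24)--(4.28) and Proposition~4.3]{DDHL}, with $s$ shifted by $\frac12$.

\begin{proposition}[Kubota, Diaconu]\label{prop-FE}
There are Dirichlet series $Z_n(s,r,\ell)$, $1\leq n\leq24$, with the following properties.
\begin{enumerate}
\item[(i)] Each $Z^\beta(s,r,\ell)$ is a fixed constant times one of them. Each $Z_n(s,r,\ell)$ is a linear combination of series $Z^\beta(s,tr,\ell)$, where $t$ is a unit times a power of $\lambda$. If $\operatorname{ord}_\lambda(r)$ is bounded, then so are the number of terms and, in vertical strips, the coefficients.
\item[(ii)] Each $\Gamma_*(s)Z_n(s,r,\ell)$ is entire and bounded in vertical strips.
\item[(iii)] There are rational functions $A_{mn}$, independent of $r$, such that
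\[
\Gamma_*(s)Z_n(s,r,1)=\N(r)^{1/2-s}\,\frac{\overline r}{|r|}\sum_{m=1}^{24}A_{mn}(2^{-s})\,\Gamma_*(1-s)Z_m(1-s,r,-1).
\]
\end{enumerate}
\end{proposition}

Together with Lemma~\ref{lem-hecke}, this gives an inequality of P\'olya--Vinogradov type.

\begin{lemma}[Type I]\label{lem-I}
For $r$ fourth-power-free, $a$ primary, $X>0$ and any bump $V$,
\[
S(r,a,X):=\sum_{c:\ a\mid c}G(r,c)\,V\Big(\frac{\N(c)}{X}\Big)\ll\big(|r|\,\N(a)\big)^{1+\eps}.
\]
\end{lemma}

\begin{proof}
First let $a=1$. We may assume $X\geq\frac12$, since otherwise the sum is empty. For $t$ as in (i), the relations \eqref{g-mult}, \eqref{g-vanish} and \eqref{g-local} give
\[
\sum_c\frac{|g_4(tr,c)|}{\N(c)^{3/2+\eps}}\leq\prod_\pi\big(1+\N(\pi)^{-1-\eps}\big)\ll1.
\]
So $Z_n(s,r,\pm1)\ll1$ on $\re s=1+\eps$. For all sufficiently small $\eps$, the functions $A_{mn}(2^{-s})$ have no pole on $\re s=-\eps$, and hence are bounded there. On this line, (iii) and Stirling's formula give
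\[
Z(s,r)\ll|r|^{1+2\eps}(1+|s|)^4.
\]
By (ii) and the Phragm\'en--Lindel\"of principle, $Z(s,r)$ is holomorphic and of polynomial growth between the two lines. The Mellin transform $\widetilde V$ is entire and decays rapidly in vertical strips. We may therefore move the line of integration in the Mellin inversion formula, and
\[
S(r,1,X)=\frac1{2\pi i}\int_{(-\eps)}Z(s,r)\widetilde V(s)X^s\dd s\ll|r|^{1+2\eps}.
\]
Renaming $\eps$, we have $|S(r,1,X)|\leq C|r|^{1+\eps}$ with $C$ independent of $r$ and $X$.

We now prove the lemma with the same constant $C$, for all $r$ and $X$ at once, by induction on $\N(a)$. Let $\pi\mid a$, $q=\N(\pi)$ and $\pi^j\,\|\,r$. If $j=3$, every term vanishes. If $j\leq2$, then by \eqref{G-size} only multiples $c=fb$ of $f=\pi^{j+1}$ contribute. The condition $a\mid fb$ is equivalent to $a'\mid b$, where $a'=a/(a,f)$. Lemma~\ref{lem-hecke} therefore gives
\[
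S(r,a,X)=G(r,f)\,S\big(r',a',X/\N(f)\big).
\]
Here $|G(r,f)|=q^{j/2}$. Also $\N(a')\leq\N(a)/q$, so $|r'|\N(a')\leq q^{-j}|r|\N(a)$. By the induction hypothesis,
\[
|S(r,a,X)|\leq Cq^{j/2}\big(q^{-j}|r|\N(a)\big)^{1+\eps}\leq C\big(|r|\N(a)\big)^{1+\eps}.\qedhere
\]
\end{proof}

\section{Type II sums and Vaughan's identity}\label{sec-vaughan}

Heath-Brown's quadratic large sieve \cite{HB95} was extended to $\Z[i]$ by Onodera \cite[Theorem~1]{Ono}; see also \cite{GL}. It states that for $A,B\geq1$ and complex numbers $x_a$,
\[
\sum_{\N(b)\leq B}\mu^2(b)\Big|\sum_{\N(a)\leq A}\mu^2(a)x_a\chi_b(a)^2\Big|^2\ll(AB)^\eps(A+B)\sum_{\N(a)\leq A}|x_a|^2.
\]
By the Cauchy--Schwarz inequality, if $|x_a|,|y_b|\leq1$ then
\begin{equation}\label{QLS}
\sum_{\N(a)\leq A}\ \sum_{\N(b)\leq B}\mu^2(a)\mu^2(b)\,x_ay_b\,\chi_b(a)^2\ll(AB)^{1/2+\eps}(A+B)^{1/2}.
\end{equation}
The next lemma is the Type~II argument of \cite{DDHL}, applied after setting aside the powerful part of $ab$.

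\begin{lemma}[Type II]\label{lem-II}
Let $r$ be fourth-power-free, let $X,Q\geq1$, and let $V$ be a bump. If $|x_a|,|y_b|\leq1$, then
\[
\sum_{\N(a),\N(b)\leq Q}x_ay_b\,G(r,ab)\,V\Big(\frac{\N(ab)}{X}\Big)\ll(X|r|)^\eps(XQ)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $a=a_0a_1$ and $b=b_0b_1$, where $c_0=a_0b_0$ is powerful and $a_1b_1$ is square-free and prime to $c_0$. This can be done in exactly one way. With $r_0=c_0^\star r$, the relations \eqref{G-mult} give
\[
G(r,ab)=G(r,c_0)\,G(r_0,a_1)\,G(r_0,b_1)\,\chi_{b_1}(a_1^\star).
\]
For square-free $a_1$ and $b_1$, \eqref{g-sqfree} shows that the two middle factors have modulus at most $1$, and that the right side vanishes unless $c_0,a_1,b_1$ are pairwise coprime. So for fixed $a_0,b_0$ we may sum the right side over all square-free $a_1$ and $b_1$.

Split this sum according to the sign $\chi_{a_1}(-1)=\pm1$, so that $\chi_{b_1}(a_1^\star)=\chi_{b_1}(\pm1)\chi_{b_1}(a_1)^2$. Split it further into dyadic boxes $A\leq\N(a_1)<2A$, $B\leq\N(b_1)<2B$. Only $O(X^\eps)$ boxes contribute, and they satisfy $A,B\leq Q$ and $AB\leq2X/\N(c_0)$. In each box, separate the variables by writing $V(x)=\frac1{2\pi}\int_\R\widetilde V(it)x^{-it}\dd t$, where $\int_\R|\widetilde V(it)|\dd t\ll1$, and apply \eqref{QLS}. Each $c_0$ arises from $O(X^\eps)$ pairs $a_0,b_0$, so the sum in the lemma is
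\[
\ll X^\eps(XQ)^{1/2}\sum_{\substack{c_0\text{ powerful}\\ \N(c_0)\leq2X}}\frac{|G(r,c_0)|}{\N(c_0)^{1/2}}
\leq X^\eps(XQ)^{1/2}\prod_{\N(\pi)\leq2X}\Big(1+\sum_{n\geq2}\frac{|G(r,\pi^n)|}{\N(\pi)^{n/2}}\Big).
\]
By \eqref{G-size}, the factor at $\pi$ is $1+O(1/\N(\pi))$ if $\pi\nmid r$, and $O(1)$ if $\pi\mid r$. The product is therefore $O((X|r|)^\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-H}]
By \eqref{g-sqfree}, removing a fourth power from $r$ changes $H(r,X,V)$ only at primes dividing $r$, hence by $O((X|r|)^\eps)$. So we may assume that $r$ is fourth-power-free. We may also assume that $X\geq8$.

There are $O(X^{1/2+\eps})$ prime powers $c$ of norm at most $2X$ that are not split primes. Each of them has $|G(r,c)|\leq\N(c)^{1/3}$, by \eqref{G-size}. Hence
\begin{equation}\label{H-G}
H(r,X,V)=\sum_c\Lambda(c)\,G(r,c)\,V\Big(\frac{\N(c)}{X}\Big)+O(X^{5/6+\eps}).
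\end{equation}

Put $U=X^{1/3}$. Let the subscripts $\leq$ and $>$ denote the restriction of a function on primary elements to norms $\leq U$ and $>U$ respectively. Set $h=\mu_\leq*\Lambda_\leq$. This function is supported on norms at most $U^2$ and satisfies $|h(a)|\leq\log\N(a)$. Vaughan's identity \cite{Vau}, which follows from $\Lambda_>=\Lambda_>*\mu*1$ and $\Lambda*1=\log\N$, reads
\[
\Lambda_>=\mu_\leq*\log\N\;-\;h_\leq*1\;-\;h_>*1\;+\;\Lambda_>*(\mu_>*1).
\]
In \eqref{H-G} we have $\N(c)\geq X/2>U$, so we may substitute this for $\Lambda$.

The first two terms are of Type~I. In the first, write $\log\N(c/a)=\log(X/\N(a))+\log(\N(c)/X)$, and note that $V(t)\log t$ is again a bump. By Lemma~\ref{lem-I}, the two terms contribute
\[
\ll\log X\sum_{\N(a)\leq U}\big(|r|\N(a)\big)^{1+\eps}\ll(X|r|)^\eps\,|r|X^{2/3}.
\]

Each of the last two terms is a sum over $c=ab$ with coefficients $x_ay_b$, where $x_a,y_b\ll X^\eps$. In the third term $U<\N(a)\leq U^2$, and in the fourth $\N(a),\N(b)>U$. Since $\N(ab)\leq2X$, in both cases $\N(a),\N(b)\leq2X^{2/3}$. By Lemma~\ref{lem-II} with $Q=2X^{2/3}$, these terms contribute $O((X|r|)^\eps X^{5/6})$. This proves the proposition.
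\end{proof}

\end{document}
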